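\documentclass[amsmath,amssymb,pra,aps]{revtex4}
\usepackage{braket}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Rational Resonances of the Dicke Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all resonant couplings of $N$ two-level atoms and a bosonic mode in two limits: small qubit frequency $\omega_0$, and large photon number $n$ at arbitrary $\omega_0$. First-order averaging had located resonances at integer values of $g^2/\omega^2$. We prove that they lie precisely at the fractions $g^2/\omega^2=p/(rs)$, where $p$ and $r\le s$ are positive integers and $N-r-s$ is even and nonnegative. Near any other coupling, $J_x^2$ is asymptotically conserved for all times. Near such a fraction, it is conserved up to times of order $\omega^{-1}(\omega n^{1/4}/\omega_0)^{\nu}$, where $\nu$ is the least admissible $r$, and this time scale is attained. We obtain the leading large-$n$ transition amplitude in closed form at every order. At the integer resonances, the chain dynamics becomes a rigid rotation of the collective spin.
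\end{abstract}

\maketitle

\section*{INTRODUCTION}

The Dicke model~\cite{Dicke} describes a collective spin coupled to one oscillator, and is a standard setting for superradiance and quantum chaos~\cite{Emary}. Couplings $g$ of the order of the mode frequency $\omega$ define the deep strong coupling regime~\cite{Casanova}, which has been reached for one qubit with circuits and cold atoms~\cite{Yoshihara,Koch}. For small qubit frequency $\omega_0$, the usual description starts from displaced oscillators~\cite{Irish,Agarwal}. Following this route, Barberena, Lamata and Solano~\cite{BLS} found that $N\ge2$ atoms have resonances at integer values of $g^2/\omega^2$, where the motion proceeds along finite chains of states. Their analysis is of first order in $\omega_0$ and was checked numerically. Second-order energies are known for two qubits~\cite{Chilingaryan}, and there are related approximations for more atoms~\cite{Leonau}. A general theorem bounds the leakage between separated groups of levels for all times~\cite{Szabo}, but here it requires $N\omega_0$ to be small compared with their distance. For one qubit, this restriction disappears at high energy: Boutet de Monvel and Zielinski~\cite{BZ} proved that the first-order energies of Ref.~\cite{Feranchuk} are asymptotically correct for every $\omega_0$. Their formula has biased and two-photon versions~\cite{Charif,BZ2} and underlies recent work on level statistics~\cite{Rudnick,Li}. These results do not decide which couplings of the Dicke model are resonant, or how strong the resonances are.

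Here we answer both questions for every $N$. We construct exact effective Hamiltonians on the chains and show that, up to a logarithm, their expansion parameter is $(\omega_0/\omega)n^{-1/4}$. The description therefore holds at high energy for any qubit frequency. It contains a hierarchy of resonances at rational $g^2/\omega^2$, in which several atoms flip together. The candidate couplings are easily read off from the levels at $\omega_0=0$. The difficulty is to find the size of the amplitude, a sum over infinitely many paths of both signs, and to exclude its cancellation. We reduce it to a sum over permutations, and prove that this sum is nonzero with an operator version of the positive recursion known for the semistandard map~\cite{Greene}.

\section*{RESULTS}

{\it The model.--} The Hamiltonian is
\begin{equation}
H_{\rm D}=\omega_0J_z+\omega a^\dagger a+gJ_x(a+a^\dagger),
\end{equation}
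with total spin $J=N/2$. We set $\omega=1$, $\kappa=g^2$ and $\hat n=a^\dagger a$. Conjugation by $e^{gJ_x(a^\dagger-a)}$ leaves $J_x$ unchanged and gives
\begin{equation}
H=H_0+\omega_0V,\qquad H_0=\hat n-\kappa J_x^2,\qquad
V=\sum_m c_m\ket{m+1}\!\bra{m}\otimes D+{\rm H.c.},
\end{equation}
where $J_x\ket m=m\ket m$, $c_m=\frac12\sqrt{J(J+1)-m(m+1)}$ and $D=e^{g(a^\dagger-a)}$. Photon numbers and the basis $\ket{m,n}$ refer to this frame. The parity $\Sigma\ket{m,n}=(-1)^n\ket{-m,n}$ commutes with $H$. We write $\Pi_m$ for the projector onto $J_x=\pm m$.

Throughout, $N$ is fixed, $\kappa$ lies in a small fixed neighborhood of some $\kappa_0=g_0^2>0$, and $0<\omega_0\le\bar\omega$ with $\bar\omega$ arbitrary. Unless stated otherwise, positive constants $c,C$ depend only on $N,\kappa_0,\bar\omega$. We use
\begin{equation}
\lambda=\frac{\omega_0}{(n+1)^{1/4}},\qquad \epsilon=\lambda\ln(n+2),\qquad z=2g\sqrt n,\qquad \varphi=z-\frac\pi4 .
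\end{equation}
Note that $\epsilon^{j+1}=O(\lambda^j)$ for each fixed $j$.

{\it Resonant couplings.--} Two eigenvalues $0\le m<m'$ of $J_x$ form a \emph{resonant pair} at $\kappa_0$ if $p=\kappa_0(m'^2-m^2)$ is an integer. Put $r=m'-m$ and $s=m'+m$. If $\kappa_0=k/b$ in lowest terms, the pairs correspond to the integer solutions of
\begin{equation}
b\mid rs,\qquad 1\le r\le s,\qquad r+s\le N,\qquad r+s\equiv N \pmod 2 .
\label{pairs}
\end{equation}
The \emph{order} $\nu$ of $\kappa_0$ is the least such $r$, with $\nu=\infty$ if there is no pair. The denominators $b$ of finite order for small $N$ are
\begin{center}
\begin{tabular}{c||c|c|c|c|c|c}
$N$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\ \hline\hline
$\nu=1$ & $1$ & $1,2$ & $1,3$ & $1,2,4$ & $1,3,5$ & $1,2,3,4,6$\\
$\nu=2$ & & & $2,4$ & $3,6$ & $2,4,8$ & $5,10$\\
$\nu=3$ & & & & & $9$ & $12$
\end{tabular}
\end{center}
The resonances of Ref.~\cite{BLS} are those with $b=1$. Taking $\{r,s\}=\{1,b\}$ or $\{2,b\}$ shows that every fraction appears once $N>b$. Our main result consists of two statements.

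\medskip
\noindent{\bf (A)} \emph{For all $n\ge0$, all $m$ and $t$, and every unit vector $\psi=\Pi_m\psi$ supported on photon numbers $\ge n$,}
\begin{equation}
\|(1-\Pi_m)e^{-iHt}\psi\|\le C\,(\epsilon+\lambda^\nu|t|).
\label{A}
\end{equation}
\emph{The last term is absent if $\nu=\infty$.}

\medskip
\noindent{\bf (B)} \emph{If $\nu<\infty$, there is an $m$ for which}
\begin{equation}
\|(1-\Pi_m)e^{-iHt}\ket{m,n}\|\ge c
\quad\text{\emph{for some $\kappa,t$ with}}\quad
|\kappa-\kappa_0|\le C\lambda,\quad 0<t\le C\lambda^{-\nu},
\label{B}
\end{equation}
\emph{in each of two limits. For each fixed $n$ in a set of density one, Eq.~(\ref{B}) holds for all small $\omega_0$, with $c,C$ depending on $n$ but not on $\omega_0$. For any fixed $\omega_0>0$ and $\eta>0$, it holds on a set of $n$ of lower density at least $1-\eta$, with $c,C$ depending on $\omega_0,\eta$ but not on $n$.}

\medskip
Thus the list~(\ref{pairs}) is complete, every coupling on it is resonant, and the exponent $\nu$ is optimal. The rest of this section gives the proof, together with the splitting at an isolated resonance, Eq.~(\ref{gap}).

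{\it Exact chains.--} We first show that the perturbation has effective size $\epsilon$. In the Bargmann representation, $\ket l=v^l/\sqrt{l!}$, $\hat n=v\partial_v$ and $(Df)(v)=e^{gv-\kappa/2}f(v-g)$. Cauchy's formula on $v=\sqrt l\,e^{i\theta}$ gives
\begin{equation}
\bra{l+p}D\ket l=\sqrt{\frac{(l+p)!}{l!\,l^p}}\int_0^{2\pi}\frac{d\theta}{2\pi}\,
e^{i(2g\sqrt l\sin\theta-p\theta)}\,e^{l\ln(1-g/v)+lg/v-\kappa/2}.
\end{equation}
Let $n$ be large, and let $l$ and $l+p$ lie in the window of half-width $g\sqrt n/2$ around $n$. The square root is $e^{O(p^2/l)}=O(1)$. The last exponential and its $\theta$ derivative are bounded. Since $|p|\le g\sqrt n$, at each $\theta$ the first or second derivative of the phase has modulus at least $c\sqrt n$. Van der Corput's lemma~\cite{Stein} then bounds the matrix element by $Cn^{-1/4}$.

Put $w=1+|\hat n-n|$. Inside the window we use this bound and the Hilbert--Schmidt norm. Outside it we use $\|D\|=1$ and $w\ge c\sqrt n$. This yields
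\begin{equation}
\omega_0\|w^{-1/2}Vw^{-1/2}\|\le C\epsilon,\qquad
\omega_0\|w^{-1}V\ket{m,l}\|\le C\lambda\quad(l\text{ in the window}).
\label{small}
\end{equation}
For bounded $n$ both estimates are trivial.

Choose $\gamma>0$ so that distinct points of $\Lambda=\{l-\kappa_0m^2: l\in\mathbb Z,\ m=-J,\dots,J\}$ are at least $5\gamma$ apart, and require $J^2|\kappa-\kappa_0|\le\gamma$. The \emph{chain} at $E\in\Lambda$ is spanned by the states $\ket{m,l}$ with $l-\kappa_0m^2=E$, which we label by $m$. Let $P_E$ be its projector and $n$ the photon number of one of its members.

If $|\zeta-E|\le1$ and ${\rm dist}(\zeta,\Lambda)\ge2\gamma$, then $G_0=(\zeta-H_0)^{-1}$ commutes with $w$ and $\|wG_0\|\le C$. By Eq.~(\ref{small}), the $j$th term of
\begin{equation}
G=(\zeta-H)^{-1}=\sum_{j\ge0}G_0(\omega_0VG_0)^j
\end{equation}
has norm at most $C(C\epsilon)^j$. From now on we take $\epsilon$ small, since (A) is otherwise trivial and (B) concerns limits in which $\epsilon\to0$. The series then converges, $\|wG\|\le C$, and the spectrum near $E$ lies within $2\gamma$ of $\Lambda$.

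We apply the standard construction of Refs.~\cite{Kato,Cloizeaux}. Let $\tilde P_E=\oint G\,d\zeta/2\pi i$, taken over $|\zeta-E|=2\gamma$, and define on the chain
\begin{equation}
S=P_E\tilde P_EP_E,\quad Q=P_E(H-E)\tilde P_EP_E,\quad W_E=\tilde P_ES^{-1/2},\quad h=S^{-1/2}QS^{-1/2}.
\end{equation}
Since $\|\tilde P_E-P_E\|\le C\epsilon<1$, the map $W_E$ is an isometry onto the range of $\tilde P_E$, and
\begin{equation}
HW_E=W_E(E+h),\qquad \|W_E-P_E\|\le C\epsilon .
\label{intertwine}
\end{equation}
The Hermitian matrix $h$ commutes with $\Sigma$. It is a power series in $\omega_0$ that starts with $-(\kappa-\kappa_0)J_x^2$, and its $j$th term is again bounded by $C(C\epsilon)^j$. It is continuous in $\kappa$, because $D$ is strongly continuous and the series converges uniformly. Each factor $V$ changes $m$ by one, so the $j$th term contributes to $h_{m'm}$ only if $j-|m'-m|$ is even and nonnegative. In particular,
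\begin{equation}
h_{m'm}=O(\epsilon^{|m'-m|}).
\label{graded}
\end{equation}

Let $\ket{m,n}$ and $\ket{m',n+p}$, with $m'=m+r>m$, be consecutive members of a chain, with unperturbed energies $E_m$ and $E_{m'}$. At order $r$ every step must raise $J_x$, so no intermediate state belongs to the chain. The corresponding element of $h$ is then that of $Q^{(r)}-\frac12\{Q^{(0)},S^{(r)}\}$, namely
\begin{equation}
\omega_0^r\,c_m\cdots c_{m'-1}\oint\frac{d\zeta}{2\pi i}\,
\frac{\zeta-\frac12(E_m+E_{m'})}{(\zeta-E_m)(\zeta-E_{m'})}\,\mathcal A(\zeta),
\end{equation}
where
\begin{equation}
\mathcal A=\bra{n+p}D\frac1{n+x_{r-1}-\hat n}D\cdots\frac1{n+x_1-\hat n}D\ket n,
\qquad x_j=\zeta-n+\kappa(m+j)^2 .
\label{amp}
\end{equation}
Since $\mathcal A$ is analytic inside the contour,
\begin{equation}
h_{m'm}=\tfrac12\omega_0^r\,c_m\cdots c_{m'-1}\,[\mathcal A(E_m)+\mathcal A(E_{m'})]+O(\epsilon^{r+2}).
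\label{offdiag}
\end{equation}
For large $n$, the $x_j$ with $0<j<r$ in both terms are at least $3\gamma$ from the integers. They tend to $\kappa_0\,j(j+2m)$ as $\kappa\to\kappa_0$. If $m\pm1$ do not belong to the chain, the same residue calculation gives
\begin{align}
h_{mm}&=-(\kappa-\kappa_0)m^2+\omega_0^2\left[c_m^2\mathcal B(\kappa+2\kappa m)+c_{m-1}^2\mathcal B(\kappa-2\kappa m)\right]+O(\epsilon^4),
\label{diag}\\
\mathcal B(x)&=\bra nD^\dagger(n+x-\hat n)^{-1}D\ket n .\nonumber
\end{align}
Terms with a zero coefficient are omitted, and we used that conjugation by $(-1)^{\hat n}$ exchanges $D$ and $D^\dagger$.

{\it Large photon numbers.--} We now evaluate $\mathcal A$ and $\mathcal B$ as $n\to\infty$. The estimates are uniform for $g$ near $g_0$ and for $x,x_1,\dots,x_{r-1}$ in compact subsets of $\mathbb R\setminus\mathbb Z$.

{\it i) Transition amplitudes.} For a permutation of $1,\dots,r$, put $d_j=1$ if $j$ is a descent, meaning that entry $j$ exceeds entry $j+1$, and $d_j=-1$ otherwise. Let $\langle\cdot\rangle$ be the average over all permutations. We claim that
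\begin{align}
\mathcal A&=\frac1\pi\left(\frac{\pi}{2z}\right)^{r/2}\frac{T(\varphi)+O(n^{-1/4})}{\prod_{j=1}^{r-1}\sin\pi x_j},
\label{asym}\\
T(\varphi)&=\sum_{\sigma\in\{\pm1\}^r}e^{i\varphi(\sigma_1+\dots+\sigma_r)-i\pi p\sigma_r/2}
\Bigl\langle\prod_{j<r:\ \sigma_j=\sigma_{j+1}}e^{i\pi x_jd_j}\Bigr\rangle .
\label{T}
\end{align}
For $r=1$ this is $T=2\cos(\varphi-\pi p/2)$. For $r=2$ it is $T=2\cos\pi x_1\cos(2\varphi-\pi p/2)+2\cos(\pi p/2)$.

To prove the claim, set $x_0=0$, $x_r=p$, $\phi_0=\ket n$ and $\phi_j=(n+x_j-\hat n)^{-1}D\phi_{j-1}$ for $0<j<r$. With $\rho=\sqrt n$ and $v_j=\rho e^{i\theta}+jg$, write these entire functions as
\begin{equation}
\phi_j(v_j)=\frac{\rho^n}{\sqrt{n!}}\,(v_j/\rho)^{n+x_j}\chi_j(\theta),
\qquad \ln(v_j/\rho)=i\theta+\ln(1+jge^{-i\theta}/\rho).
\end{equation}
Then $\chi_0=1$ and $\chi_j(\theta+2\pi)=e^{-2\pi ix_j}\chi_j(\theta)$. The equation for $\phi_j$ becomes $\chi_j'=-iK_j\chi_{j-1}$, where
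\begin{align}
K_j&=\frac{v_0}{v_j}\,e^{gv_j-\kappa/2}\,(v_{j-1}/\rho)^{n+x_{j-1}}(v_j/\rho)^{-n-x_j}\nonumber\\
&=e^{iz\sin\theta}\left[e^{-i(x_j-x_{j-1})\theta+(j-\frac12)\kappa(1+e^{-2i\theta})}+O(n^{-1/2})\right]
\label{K}
\end{align}
uniformly on compact sets of complex $\theta$. We integrate along $\theta(u)=u+i\cos u$, $-\pi\le u\le\pi$. The solution with the required quasiperiodicity is
\begin{equation}
\chi_j(\theta(u))=\frac1{2\sin\pi x_j}\int e^{i\pi x_j\sgn(u'-u)}\,(K_j\chi_{j-1})(\theta(u'))\,d\theta(u').
\end{equation}
Cauchy's formula for the coefficient of $v^{n+p}$ in $D\phi_{r-1}$, on the curve $v=v_r$, now gives the exact expression
\begin{equation}
\mathcal A=\frac1{2\pi}\sqrt{\frac{(n+p)!}{n!\,n^p}}
\int\prod_{j=1}^{r-1}\frac{e^{i\pi x_j\sgn(u_j-u_{j+1})}}{2\sin\pi x_j}\ \prod_{j=1}^rK_j(\theta(u_j))\,d\theta(u_j).
\label{exact}
\end{equation}

On our contour $|e^{iz\sin\theta}|\le e^{-z\cos^2u}$, so each $K_j$ has $L^1$ norm $O(z^{-1/2})$. On the half with $\sgn u_j=\sigma_j$, replace the bracket in Eq.~(\ref{K}) by its leading value at $\theta=\sigma_j\pi/2$, which is $e^{-i\pi\sigma_j(x_j-x_{j-1})/2}$. The bracket changes by $O(|\cos u_j|+n^{-1/2})$. Hence $K_j$ changes by $O(z^{-1})$ in $L^1$, and $\mathcal A$ by $O(z^{-(r+1)/2})$.

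The product of the frozen brackets is $e^{-i\pi p\sigma_r/2}\prod_{j<r}e^{-i\pi x_j(\sigma_j-\sigma_{j+1})/2}$. It cancels the ordering phase of each link in Eq.~(\ref{exact}) with $\sigma_j\ne\sigma_{j+1}$. All variables in one half now carry the same complex measure $e^{iz\sin\theta}d\theta$, so all their orderings have equal weight. By the saddle-point method, the total weight of the half $\sigma$ is $\sqrt{2\pi/z}\,e^{i\sigma\varphi}+O(z^{-1})$. Summing over halves and orderings gives Eqs.~(\ref{asym}) and~(\ref{T}).

{\it ii) Level shifts.} Insert $(n+x-\hat n)^{-1}=(2\sin\pi x)^{-1}\int_0^{2\pi}e^{i(u-\pi)x+iu(n-\hat n)}du$ in $\mathcal B$, combine the two displacements, and take the real part. This gives
\begin{equation}
\mathcal B(x)=\frac1{2\sin\pi x}\int_0^{2\pi}f(u)\,e^{-y/2}L_n(y)\,du,\qquad
f(u)=\cos[(u-\pi)x-\kappa\sin u],\qquad y=4\kappa\sin^2\frac u2 ,
\end{equation}
with $L_n$ the Laguerre polynomial. Let $\mathcal J_l$ denote the Bessel functions. Hilb's formula~\cite{Szego} states that $e^{-y/2}L_n(y)=\mathcal J_0(\sqrt{(4n+2)y})+O(n^{-3/4})$, uniformly for bounded $y\ge0$. With $z'=2g\sqrt{n+1/2}$, the addition theorem reads $\mathcal J_0(2z'\sin\frac u2)=\sum_l\mathcal J_l(z')^2e^{ilu}$. Therefore
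\begin{equation}
\mathcal B(x)=\frac{\pi}{\sin\pi x}\sum_lf_l\,\mathcal J_l(z')^2+O(n^{-3/4}),
\end{equation}
where the Fourier coefficients $f_l$ are $O(l^{-2})$ because $f(0)=f(2\pi)$.

Since $\sum_l\mathcal J_l^2=1$, the terms with $|l|>z'/2$ contribute $O(z^{-2})$. For the others, $z\mathcal J_l(z')^2\le C$ by van der Corput's lemma. For each fixed $l$ we have $\pi z\mathcal J_l(z')^2=1+(-1)^l\cos2\varphi+o(1)$. Dominated convergence, with $f(0)=\cos\pi x$ and $f(\pi)=1$, gives
\begin{equation}
\mathcal B(x)=\frac{\cos\pi x+\cos2\varphi+o(1)}{z\sin\pi x}.
\label{shift}
\end{equation}

{\it Absence of cancellations.--} For a resonant pair, $T$ is evaluated at $p=\kappa_0rs$ and $x_j=\kappa_0\,j(j+s-r)$. We show that, if $\nu<\infty$, some pair with $r=\nu$ has $T\not\equiv0$.

{\it i) A sum over permutations.} For integers $1\le r\le s$ and every primitive $(rs)$th root of unity $q$, we claim that
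\begin{equation}
F(q)=\sum_{\text{permutations of }1,\dots,r}\ \prod_{\text{descents }j}q^{\,j(j+s-r)}\ne0 .
\label{F}
\end{equation}
The polynomial $F$ has integer coefficients and cyclotomic polynomials are irreducible, so it suffices to treat $q=e^{2\pi i/(rs)}$.

Consider formal series $\sum_{j\ge0}X^jf_j(\mu)$ with meromorphic coefficients, multiplied by the rule $f(\mu)X=Xf(\mu+1)$. Differentiation of the coefficients, denoted by a prime, obeys the product rule. Put
\begin{equation}
\tau=e^{2\pi i\mu^2/(rs)},\qquad q_j(\mu)=\frac{\tau(\mu+j)}{\tau(\mu)},\qquad \alpha=\frac{4\pi i}{rs},\qquad U=e^X\tau .
\end{equation}
Define $Z=\sum_jX^jZ_j$, with $Z_0=1$, by $UZ=Z\tau$. In components, $(1-q_j)Z_j=\sum_{l<j}q_lZ_l/(j-l)!$. Iteration expresses $j!\,(1-q_j)Z_j$ as a sum over subsets $I\subset\{1,\dots,j-1\}$ of $\prod_{l\in I}q_l/(1-q_l)$ times a multinomial coefficient. That coefficient counts the permutations whose descents lie in $I$~\cite{Stanley}. Summing first over $I$, we get
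\begin{equation}
Z_j=\frac{1}{j!\,\prod_{l=1}^j(1-q_l)}\sum_{\text{permutations of }1,\dots,j}\ \prod_{\text{descents }l}q_l .
\label{Z}
\end{equation}
Let $m=(s-r)/2$ and $I_j=[m,m+r-j]$. We have
\begin{equation}
0<j(2\mu+j)=(\mu+j)^2-\mu^2<rs\qquad(0<j<r,\ \mu\in I_j),
\label{range}
\end{equation}
so $Z_j$ is regular on $I_j$ for $j<r$. For $j=r$ and $\mu=m$, the sum in Eq.~(\ref{Z}) is $F(q)$ and the denominator has a simple zero. It is therefore enough to show that $Z_r$ has a pole at $m$.

Set $\Gamma=Z^{-1}Z'$. From $U=e^X\tau$ we have $U^{-1}U'=\alpha\mu$ and $X=\mu-U\mu U^{-1}$. Substituting $U=Z\tau Z^{-1}$ in the first identity gives $\alpha Z^{-1}\mu Z=\tau^{-1}\Gamma\tau-\Gamma+\alpha\mu$. The second then becomes
\begin{equation}
\alpha Z^{-1}XZ=\tau^{-1}\Gamma\tau-2\Gamma+\tau\Gamma\tau^{-1}.
\end{equation}
The left side equals $\alpha XY(1)$, where $Y(\xi)=Z(\mu+\xi)^{-1}Z(\mu)$ satisfies $\partial_\xi Y=-\Gamma(\mu+\xi)Y$ and $Y(0)=1$. Write $\Gamma=-\sum_{j\ge1}(\alpha X)^j\beta_j(\mu)$ and $Y=\sum_{j\ge0}(\alpha X)^jy_j(\xi,\mu)$. Then $y_0=1$ and, for $j\ge1$,
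\begin{align}
4\sin^2\!\left[\frac{\pi j(2\mu+j)}{rs}\right]\beta_j(\mu)&=y_{j-1}(1,\mu),
\label{rec1}\\
\partial_\xi y_j(\xi,\mu)&=\sum_{l=1}^j\beta_l(\mu+\xi+j-l)\,y_{j-l}(\xi,\mu),\qquad y_j(0,\mu)=0 .
\label{rec2}
\end{align}

This recursion contains no minus signs. Let $j\le r$, and suppose that $\beta_l$ is regular and positive on $I_l$ for all $l<j$. If $\mu\in I_j$ and $0\le\xi\le1$, every argument of $\beta_l$ in the equations for $y_1,\dots,y_{j-1}$ lies in $I_l$. Hence $y_{j-1}(1,\mu)$ is finite and positive. For $j<r$, Eqs.~(\ref{range}) and~(\ref{rec1}) show that $\beta_j$ is regular and positive on $I_j$, which continues the induction. For $j=r$ the sine vanishes at $\mu=m$, so $\beta_r$ has a pole there. Finally, $Z'=Z\Gamma$ gives
\begin{equation}
Z_r'(\mu)=-\alpha^r\beta_r(\mu)-\sum_{l=1}^{r-1}\alpha^lZ_{r-l}(\mu+l)\,\beta_l(\mu),
\end{equation}
and the sum is regular at $m$. Thus $Z_r$ has a pole, and Eq.~(\ref{F}) follows.

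{\it ii) Choice of the pair.} Take a solution of Eq.~(\ref{pairs}) with $r=\nu$, and write $b=b_1b_2$ with $b_1\mid r$ and $b_2\mid s$. If $b_1+b_2\equiv r+s\pmod2$, replace $(r,s)$ by $(b_1,b_2)$. Otherwise, one of the $b_i$ is odd while the corresponding member of $(r,s)$ is even, and we double that $b_i$ before making the replacement. The new entries divide the old ones. After ordering them, we have a solution with $r=\nu$ and
\begin{equation}
rs=b\qquad\text{or}\qquad rs=2b .
\end{equation}
No $x_j$ with $0<j<r$ is an integer, because $\nu$ is minimal.

If $rs=b$, the coefficient of $e^{ir\varphi}$ in $T$ has modulus $|\langle\prod_je^{i\pi x_jd_j}\rangle|=|F(e^{2\pi ik/b})|/r!$. This is nonzero by Eq.~(\ref{F}).

If $rs=2b$, then $p=2k$. At $\varphi=0$ we can sum independently over $\sigma_r$ and the products $\sigma_j\sigma_{j+1}$, obtaining
\begin{equation}
|T(0)|=2\Bigl|\Bigl\langle\prod_{j<r}(1+e^{i\pi x_jd_j})\Bigr\rangle\Bigr|
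=\frac{2^r}{r!}\,|F(e^{i\pi k/b})|\prod_{j<r}\Bigl|\cos\frac{\pi x_j}2\Bigr| .
\end{equation}
For odd $k$, the argument of $F$ is a primitive $(2b)$th root of unity. For even $k$, $b$ is odd, so $s-r$ is odd and every exponent $j(j+s-r)$ is even. We may then replace $k$ by $k+b$, which is coprime to $2b$. In both cases $T(0)\ne0$.

{\it Dynamics.--} We can now prove the two statements.

{\it i) Off-resonant behavior and lifetimes.} Consider two members of a chain with different $|J_x|$. Their labels differ by at least $\nu$. If they differ by more, Eq.~(\ref{graded}) bounds their coupling by $C\epsilon^{\nu+1}=O(\lambda^\nu)$. If they differ by exactly $\nu$, they are consecutive, and Eqs.~(\ref{offdiag}) and~(\ref{asym}) give $O(\lambda^\nu)$ again. For bounded $n$, Eq.~(\ref{graded}) suffices. Thus
\begin{equation}
\|[h,\Pi_m]\|\le C\lambda^\nu ,
\label{comm}
\end{equation}
and the commutator vanishes if $\nu=\infty$.

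To treat superpositions of chains, let $\mathcal P=\sum_EP_E$ and $\mathcal W=\sum_EW_EP_E$, summed over the chains that contain a state with at least $n$ photons. Let $w_E$ be the weight $w$ centered on such a state. The diagonal blocks of $\mathcal W-\mathcal P$ are $O(\epsilon)$. For $E'\ne E$, the identity $P_{E'}GP_E=\omega_0P_{E'}G_0VGP_E$ and the bound $\|w_EG\|\le C$ give
\begin{equation}
\|P_{E'}W_E\|\le\frac{C\omega_0M_{E'E}}{|E-E'|},\qquad M_{E'E}=\|P_{E'}Vw_E^{-1}\|_{\rm HS}.
\end{equation}
The sum of $M_{E'E}^2$ over either index is bounded, since ${\rm tr}\,w_E^{-2}\le C$ and $\sum_Ew_E^{-2}\le C$. In any row or column, the blocks with $|E-E'|\le g\sqrt n/4$ have total norm $O(\epsilon)$ by Eq.~(\ref{small}). The remaining ones have total norm $O(\lambda)$ by the Cauchy--Schwarz inequality. Schur's test gives $\|\mathcal W-\mathcal P\|\le C\epsilon$. With $H_{\rm eff}=\bigoplus_E(E+h)$, Eq.~(\ref{intertwine}) then implies
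\begin{equation}
\sup_t\|(e^{-iHt}-e^{-iH_{\rm eff}t})\mathcal P\|\le C\epsilon .
\label{eternal}
\end{equation}
Equations~(\ref{comm}) and~(\ref{eternal}) prove (A).

{\it ii) Resonant behavior.} Take the pair $(m,m')$ chosen above and the chain through $\ket{m,n}$, and restrict $h$ to the sector $\Sigma=(-1)^n$. Let $\ket{\bar m}$ and $\ket{\bar m'}$ be the normalized projections of $\ket{m,n}$ and $\ket{m',n+p}$ onto it. Their coupling and detuning are
\begin{align}
\Omega&=\bra{\bar m'}h\ket{\bar m}=\sqrt{1+\delta_{m0}}\;h_{m'm}+O(\epsilon^{r+1}),
\label{Omega}\\
\Delta&=\bra{\bar m}h\ket{\bar m}-\bra{\bar m'}h\ket{\bar m'}=rs(\kappa-\kappa_0)+O(\lambda).
\end{align}
By continuity, $\Delta$ vanishes at some $\kappa=\kappa_0+O(\lambda)$.

It suffices to find $\kappa=\kappa_0+O(\lambda)$ with
\begin{equation}
|\Delta|\le C\lambda^\nu,\qquad |\Omega|\ge c\lambda^\nu .
\label{goal}
\end{equation}
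Indeed, by Eq.~(\ref{comm}), $h$ then differs by $O(\lambda^\nu)$ from a diagonal matrix with equal entries at $\bar m$ and $\bar m'$. Duhamel's formula gives $|\bra{\bar m'}e^{-iht}\ket{\bar m}|\ge c\lambda^\nu t-C(\lambda^\nu t)^2$. Taking $\lambda^\nu t$ equal to a small constant and using Eq.~(\ref{eternal}) yields Eq.~(\ref{B}). Other states in the chain do not affect this argument.

The function $T$ has finitely many zeros modulo $2\pi$. As in Ref.~\cite{Rudnick}, we use Fej\'er's theorem~\cite{Kuipers} that $\varphi_0=2g_0\sqrt n-\pi/4$ is equidistributed modulo $2\pi$. By Eq.~(\ref{asym}), $\mathcal A\ne0$ at $\kappa_0$ for a set of $n$ of density one. For such a fixed $n$ and $\omega_0\to0$, Eq.~(\ref{goal}) holds at a zero of $\Delta$. This proves (B) in the first limit.

Now fix $\omega_0$ and let $n\to\infty$. A small change of $\kappa$ can change $\varphi$ appreciably, so we must keep $\varphi$ away from the zeros of $T$ while tuning $\Delta$. There are three cases.

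If $\nu=1$, we take $\kappa=\kappa_0$. We discard the $n$ for which $\varphi_0$ is close to a zero of $T$, a set of arbitrarily small density.

If $\nu\ge2$ and $m\ne\frac12$, Eq.~(\ref{diag}) applies to both $m$ and $m'$. The further elements $h_{\mu,-\mu}$ that enter $\Delta$, with $\mu\in\{m,m'\}$ positive, are $O(\epsilon^3)$ unless $\mu=1$. That element is given by Eq.~(\ref{offdiag}) with two steps and no change of photon number. Equations~(\ref{asym}) and~(\ref{shift}) therefore give
\begin{equation}
\Delta=rs(\kappa-\kappa_0)+n^{-1/2}[R(\varphi)+o(1)],
\end{equation}
where $R$ is a trigonometric polynomial independent of $n$. At a zero of $\Delta$ it follows that $\kappa-\kappa_0=O(n^{-1/2})$ and
\begin{equation}
\varphi_0=\varphi+\frac{R(\varphi)}{rs\,g_0}+o(1).
\end{equation}
If $\varphi$ is within $\eta'$ of a zero of $T$, then $\varphi_0$ is within $C\eta'+o(1)$ of one of finitely many points modulo $2\pi$. For small $\eta'$, these $n$ have upper density below $\eta$. All other large $n$ satisfy Eq.~(\ref{goal}).

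If $\nu\ge2$ and $m=\frac12$, the first-order element $h_{1/2,-1/2}$ dominates the shift:
\begin{equation}
\Delta=rs(\kappa-\kappa_0)+c_*\lambda\cos\varphi+o(\lambda),\qquad c_*=\frac{c_{-1/2}}{\sqrt{\pi g_0}} .
\end{equation}
Choose an interval $[\varphi_1,\varphi_2]\subset(0,\pi)$ free of zeros of $T$, and define $\kappa_1$ by $rs(\kappa_1-\kappa_0)=-\frac12c_*\lambda(\cos\varphi_1+\cos\varphi_2)$. Within $O(n^{-1/2})=o(\lambda)$ of $\kappa_1$, there is an interval of couplings on which $\varphi$ sweeps $[\varphi_1,\varphi_2]$ modulo $2\pi$. For all large $n$, $\Delta$ changes sign on it, and Eq.~(\ref{goal}) holds at the zero. This completes the proof of (B).

{\it iii) Isolated resonances.} Consider any resonant pair whose chain contains no third value of $|J_x|$. The parity sector is then two-dimensional. At a zero of $\Delta$, the states $\ket{\bar m}$ and $\ket{\bar m'}$ perform complete Rabi oscillations, with an error $O(\epsilon)$ at all times. By Eqs.~(\ref{offdiag}), (\ref{asym}) and~(\ref{Omega}), the two exact levels are split, as $n\to\infty$, by
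\begin{equation}
2|\Omega|=\frac{2\sqrt{1+\delta_{m0}}}{\pi}\,
\frac{c_m\cdots c_{m'-1}}{\prod_{j=1}^{r-1}|\sin\pi\kappa_0j(j+2m)|}
\left(\frac{\pi\omega_0^2}{4g\sqrt n}\right)^{r/2}\bigl[\,|T(\varphi)|+o(1)\bigr].
\label{gap}
\end{equation}

Fractional resonances also occur in the vacuum. For four atoms and $\kappa_0=5/4$, the chain through $\ket{0,0}$ is
\begin{equation}
\ket{-2,5}\leftrightarrow\ket{0,0}\leftrightarrow\ket{2,5},
\end{equation}
and first-order averaging predicts no motion. Here $\mathcal A=\sum_la_l/(\frac54-l)$, where $a_l=\bra5D\ket l\bra lD\ket0$ satisfies $\sum_l|a_l|\le1$ and
\begin{equation}
\sum_la_lu^l=\frac{g_0^5}{\sqrt{5!}}\,(1+u)^5e^{-\kappa_0(1+u)} .
\end{equation}
Thus $a_0\simeq0.0457$, $a_1=\frac{15}4a_0$ and $a_2=\frac{145}{32}a_0$. These three terms contribute more than $0.44$ to $\mathcal A$. The others contribute at most $\frac47(1-a_0-a_1-a_2)<0.34$ in modulus, so $\mathcal A>0.1$. At a coupling $\kappa=\frac54+O(\omega_0^2)$, the survival probability studied in Ref.~\cite{BLS} is therefore
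\begin{equation}
|\bra{0,0}e^{-iHt}\ket{0,0}|^2=\cos^2\Omega t+O(\omega_0),\qquad \Omega=\sqrt3\,\mathcal A\,\omega_0^2\,[1+o(1)].
\end{equation}

{\it iv) Integer resonances.} Let $\kappa=k$ be an integer, with $\omega_0$ fixed and $n$ large. The chain contains every $m$, and the step $m\to m+1$ adds $p=k(2m+1)$ photons. All these $p$ have the parity of $k(N+1)$, so the leading amplitudes in Eq.~(\ref{asym}) agree up to sign. After changing the signs of the basis vectors,
\begin{equation}
h=\Omega_nJ_z+O(n^{-1/2}\ln^2n),\qquad
\Omega_n=\frac{\omega_0}{\sqrt{\pi g}\;n^{1/4}}\cos\!\left[2g\sqrt n-\frac\pi4-\frac\pi2k(N+1)\right],
\label{rigid}
\end{equation}
where $J_z$ acts on the label $m$. The motion along the chain is thus a rigid rotation for times $|t|\ll n^{1/2}/\ln^2n$. Its $N+1$ exact levels are $E+\mu\Omega_n+O(n^{-1/2}\ln^2n)$, with $\mu=-J,\dots,J$. For $N=1$ the only step has $p=0$ at every coupling, and the same calculation recovers the formula of Ref.~\cite{BZ}.

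\section*{DISCUSSION}

The chains found in Ref.~\cite{BLS} are the first approximation to an exact decomposition of the Dicke model. This decomposition holds for all times, and at high energy it requires no smallness of the qubit frequency. The shortest lifetime of $J_x^2$ near a given coupling follows a power law, whose exponent is fixed by $N$ and the denominator of $g^2/\omega^2$.

We close with three comments. (i) The two saddle points in Eq.~(\ref{exact}) correspond to the passages of the oscillator through the origin, as in Landau--Zener--St\"uckelberg interferometry~\cite{Shevchenko}. Between them the spin is twisted by $J_x^2$, which suggests viewing the system as a weakly kicked top. The rational resonances are then relatives of the quantum resonances of the kicked rotor~\cite{Izrailev}, whose perturbative bandwidths at prime order were studied by Guarneri through sums over roots of unity~\cite{Guarneri}. The proofs do not rely on this picture. (ii) For $\nu=\infty$ and small $\omega_0$, an all-time leakage bound of order $\omega_0$ for each chain already follows from Ref.~\cite{Szabo}. What (A) adds is the decay with photon number, the validity for arbitrary $\omega_0$, and the optimal exponent at each rational coupling. (iii) Our constants depend on $N$ and $\kappa_0$, so the results do not address the thermodynamic limit. We have shown that $T\not\equiv0$ for one pair of minimal order at each resonant coupling, which is what the classification requires. We have not shown that every individual crossing is avoided at every photon number.

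\begin{thebibliography}{99}
\bibitem{Dicke} R. H. Dicke, Phys. Rev. {\bf 93}, 99 (1954).
\bibitem{Emary} C. Emary and T. Brandes, Phys. Rev. E {\bf 67}, 066203 (2003).
\bibitem{Casanova} J. Casanova, G. Romero, I. Lizuain, J. J. Garc\'ia-Ripoll, and E. Solano, Phys. Rev. Lett. {\bf 105}, 263603 (2010).
\bibitem{Yoshihara} F. Yoshihara {\it et al.}, Nat. Phys. {\bf 13}, 44 (2017).
\bibitem{Koch} J. Koch {\it et al.}, {\it Quantum Rabi dynamics of trapped atoms far in the deep strong coupling regime}, arXiv:2112.12488.
\bibitem{Irish} E. K. Irish, J. Gea-Banacloche, I. Martin, and K. C. Schwab, Phys. Rev. B {\bf 72}, 195410 (2005).
\bibitem{Agarwal} S. Agarwal, S. M. Hashemi Rafsanjani, and J. H. Eberly, Phys. Rev. A {\bf 85}, 043815 (2012).
\bibitem{BLS} D. Barberena, L. Lamata, and E. Solano, {\it Dispersive regimes of the Dicke model}, arXiv:1703.03377.
\bibitem{Chilingaryan} S. A. Chilingaryan and B. M. Rodr\'iguez-Lara, {\it The quantum Rabi model for two qubits}, arXiv:1301.4462.
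\bibitem{Leonau} A. U. Leonau, N. Q. San, A. P. Ulyanenkov, O. D. Skoromnik, and I. D. Feranchuk, arXiv:2202.03545.
\bibitem{Szabo} Z. Szab\'o, S. Gehr, P. Facchi, K. Yuasa, D. Burgarth, and D. Lonigro, {\it Robust quantification of spectral transitions in perturbed quantum systems}, arXiv:2505.19904.
\bibitem{BZ} A. Boutet de Monvel and L. Zielinski, {\it Oscillatory behavior of large eigenvalues in quantum Rabi models}, arXiv:1711.03366.
\bibitem{Feranchuk} I. D. Feranchuk, L. I. Komarov, and A. P. Ulyanenkov, J. Phys. A {\bf 29}, 4035 (1996).
\bibitem{Charif} M. Charif, A. Fino, and L. Zielinski, {\it Behaviour of large eigenvalues for the asymmetric quantum Rabi model}.
\bibitem{BZ2} A. Boutet de Monvel and L. Zielinski, J. Spectr. Theory {\bf 14}, 1337 (2024).
\bibitem{Rudnick} Z. Rudnick, {\it The quantum Rabi model: towards Braak's conjecture}, arXiv:2311.12622.
\bibitem{Li} Z.-M. Li, L.-J. Li, G. Sierra, and M. T. Batchelor, {\it Analytic level statistics of the quantum Rabi model}, arXiv:2610.41421.
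\bibitem{Greene} J. M. Greene and I. C. Percival, {\it Hamiltonian maps in the complex plane}, Physica D {\bf 3}, 530 (1981).
\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, 1993), Ch.~VIII, Sec.~1.
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1966).
\bibitem{Cloizeaux} J. des Cloizeaux, Nucl. Phys. {\bf 20}, 321 (1960).
\bibitem{Szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975), Theorem~8.22.4.
\bibitem{Stanley} R. P. Stanley, {\it Enumerative Combinatorics}, Vol.~1, 2nd ed. (Cambridge University Press, 2012), Sec.~1.4.
\bibitem{Kuipers} L. Kuipers and H. Niederreiter, {\it Uniform Distribution of Sequences} (Wiley, 1974), Ch.~1, Sec.~2.
\bibitem{Shevchenko} S. N. Shevchenko, S. Ashhab, and F. Nori, Phys. Rep. {\bf 492}, 1 (2010).
\bibitem{Izrailev} F. M. Izrailev and D. L. Shepelyansky, Theor. Math. Phys. {\bf 43}, 553 (1980).
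\bibitem{Guarneri} I. Guarneri, {\it On the spectrum of the resonant quantum kicked rotor}, arXiv:0902.3896.
\end{thebibliography}

\end{document}
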